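# A short proof of the Brownian limit for the martingale-transformed residual process in ultra-high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Tan, Tang and Zhu (arXiv:2601.00541, Theorem 3.1) concerns the projected residual process of a sparse generalized linear model. It says that the estimated martingale transform of this process converges to a time-changed Brownian motion, even when the dimension is exponentially large. We give a short proof based on one elementary maximal inequality and summation by parts. The statistic and the ranges of sparsity and bandwidth are unchanged, and several hypotheses are dropped. One hypothesis of the original theorem cannot be satisfied as printed. Our proof needs only a weaker condition, which we verify for logistic regression with Gaussian covariates.

## 1. Background and contribution

The martingale transformation is due to Khmaladze [1]. Stute, Thies and Zhu [2] applied it to regression residuals. Stute and Zhu [3] treated generalized linear models, and Khmaladze and Koul [4] treated multivariate covariates, both in fixed dimension. Tan and Zhu [5] and Tan, Guo and Zhu [6] allowed the dimension $p$ to grow like a small power of $n$.

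The result for $p\gg n$ is Theorem 3.1 of Tan, Tang and Zhu [7], and I know of no other proof of it. The route described there has four stages:

1. Expand the residual process using sub-Weibull tail bounds.
2. Adapt [2] to obtain a limit under the population transform.
3. Pass the expansion through that transform.
4. Replace the population transform by its kernel estimate.

The details are deferred to a supplement that was not available to me, so my comparison is with this route and its stated hypotheses.

There are two difficulties. The drift caused by estimating the parameter may diverge. Also, the kernel weights in the transform depend on the same errors that they multiply. The proof below uses three simplifications.

* **Crude rates suffice.** The drift has a two-dimensional coefficient of size $o_p(n^{1/8})$. The empirical transform cancels the empirical version of this drift exactly, as recursive residuals do [8]. The two versions of the drift's shape differ by about $n^{-1/4}$, so logarithmic factors can be ignored.
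* **The dependence is handled pathwise.** We sum by parts on intervals one bandwidth long. No stochastic expansion of the weights, U-statistic or sample splitting is needed.
* **One inequality controls every empirical process.** Lemma 1 handles the high-dimensional remainder, the kernel estimates and tightness, without entropy bounds or chaining.

The individual tools are classical. For example, summation by parts against errors ordered by a covariate appears in [9], and the covariance identity in our last step is the usual one from [1, 2]. What is new is the short proof and the weaker hypotheses.

We do not need the following assumptions of [7]: the condition $\log^5p=o(n)$, a third derivative of the link, sub-Gaussianity of its second derivative, symmetry of the kernel, and the bound on the matrix $D$ below. We also repair condition (A6).

## 2. Statement

For each $n$, let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)\in\mathbb R^p\times\mathbb R$. Write $P$ for expectation over one observation and $P_n$ for the sample average. We use $|\cdot|$ for the Euclidean or operator norm and $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

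Let $\beta_0\in\Theta$ have at most $s\ge1$ nonzero entries, and let $\alpha$ be a deterministic unit vector. Put
$$Z=\alpha^\top X,\qquad V=\beta_0^\top X,\qquad \varepsilon=Y-\mu(V),\qquad \xi=\big(\varepsilon^2,\ \mu'(V),\ V\mu'(V)\big).$$
The null hypothesis is $E(\varepsilon\mid X)=0$. Define $\hat V,\hat\varepsilon,\hat\xi$ by replacing $\beta_0$ with an estimator $\hat\beta$, and set $\delta=\hat\beta-\beta_0$.

Let $f$ be the density of $Z$ and let $K_h=h^{-1}K(\cdot/h)$. Define
$$w(t)=(w_0,w_1,w_2)(t)=f(t)E(\xi\mid Z=t),\qquad \hat w(t)=P_n[\hat\xi K_h(t-Z)],$$
$$A(t)=\frac{(tw_1(t),\,w_2(t))^\top}{w_0(t)},\qquad \hat A(t)=\frac{(t\hat w_1(t),\,\hat w_2(t))^\top}{\hat w_0(t)}.$$
These are the weights of [7], with the common Nadaraya–Watson denominator cancelled. Inside averages, $A$ and $\hat A$ are evaluated at $Z$. Set
$$\begin{aligned}
R(t)&=\sqrt n\,P_n[\varepsilon 1_{Z\le t}], &\qquad U(t)&=\sqrt n\,P_n[A\varepsilon 1_{Z\ge t}],\\
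M(t)&=P[A\varepsilon^2 1_{Z\le t}], &\Gamma(t)&=P[AA^\top\varepsilon^2 1_{Z\ge t}].
\end{aligned}$$
Define $\hat R,\hat U,\hat M,\hat\Gamma$ by replacing $A,\varepsilon,P$ with $\hat A,\hat\varepsilon,P_n$. The process $\hat T_n\hat R_n^\alpha$ of [7] is
$$\hat W(t)=\hat R(t)-\int_{-\infty}^t\big(\hat\Gamma(u)^{-1}\hat U(u)\big)^\top d\hat M(u).$$
As in [7], $\psi$ denotes the pointwise limit of $\psi_n(t)=P[\varepsilon^21_{Z\le t}]$.

### Hypotheses

We make two conventions explicit. All bounds are uniform in $n$, including the bound on the compact set $\Theta$ and the bound in (A8). Also, $\Theta$ contains the segment from $\beta_0$ to $\hat\beta$ with probability tending to one, so that (A3) applies to the estimator.

The following are the hypotheses of [7], with unneeded parts removed. We require them only for the chosen $\alpha$.

* **(A1)** $|\delta|=O_p(\sqrt{s\log p/n})$ and $|\delta|_1=O_p(s\sqrt{\log p/n})$.
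* **(A2)** The variables $\varepsilon$, $\mu'(V)$ and $v^\top X$, for $|v|=1$, have bounded sub-Gaussian norms.
* **(A3)** $|\mu''(\beta^\top x)|\le F(x)$ for $\beta\in\Theta$, and each moment of $F(X)$ is bounded.
* **(A4)** $E(X\mid Z,V)=D(Z,V)^\top$ for a deterministic $p\times2$ matrix $D$.
* **(A5)** $K$ is Lipschitz and vanishes outside $[-1,1]$. Moreover $\int K=1$ and $\int u^jK(u)\,du=0$ for $1\le j<k$.
* **(A6)** $f\le C$, $w^{(k-1)}$ is Lipschitz, and $\inf_{\mathbb R}w_0\ge c>0$.
* **(A7)** $\sqrt n\,h^{2k}\to0$ and $\log^4n=o(nh^4)$.
* **(A8)** $\inf_{t\le t_0}\det\Gamma(t)\ge c(t_0)>0$ for each $t_0\in\mathbb R$.

The lower bound in (A6) is impossible, because $\int_{\mathbb R}w_0=E\varepsilon^2<\infty$. Restricting to bounded support would conflict with (A8). We therefore use the following weaker condition, which allows the density to decay.

**(A6\*)** We have $f\le C$ and $w_0>0$, the derivative $w^{(k-1)}$ is locally Lipschitz, and:

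(i) for every $t$ and almost every $z\in[t-1,t+1]$,
$$f(z)+\sum_{j=0}^k|w^{(j)}(z)|\le Ce^{C|t|}w_0(t);$$

(ii) $\max\{|\hat A(Z_i)|:\ w_0(Z_i)<n^{-2/3}\}=O_p(n^{1/12})$, where $\max\emptyset=0$.

Each part follows directly from (A6). On a unit interval, $w$ is within a constant of its Taylor polynomial of degree $k-1$. That polynomial has bounded $L^1$ norm on the interval, since $\int|w|\le E|\xi|\le C$, and so it has bounded coefficients. Thus $w,\dots,w^{(k)}$ are bounded, and a lower bound on $w_0$ gives (i). The same lower bound makes the set in (ii) empty for large $n$.

Hence the following theorem contains Theorem 3.1 of [7]. Section 6 shows that it is not vacuous.

> **Theorem.** Assume the null hypothesis, (A1)–(A5), (A6\*), (A7), (A8), and $s^4\log^4(p\vee n)=o(n)$. Let $B$ be standard Brownian motion. For every $t_0\in\mathbb R$, the process $\hat W$ converges in distribution to $B\circ\psi$ in the uniform norm on $[-\infty,t_0]$. In particular, it converges in $D[-\infty,\infty)$.

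## 3. Preliminaries

Write $\zeta\prec a$ if $|\zeta|\le a\cdot O_p(n^\eta)$ for every $\eta>0$. For an indexed family, the $O_p$ factor must be common to all indices. This is a variant of the stochastic domination notation of random matrix theory.

For at most $n$ variables and $r\ge q$, we have $\|\max_j|\zeta_j|\|_q\le n^{1/r}\max_j\|\zeta_j\|_r$. Therefore
$$\|\zeta_j\|_q\prec1\ \text{ for each }q\quad\Longrightarrow\quad \big\|\max_j|\zeta_j|\big\|_q\prec1\ \text{ for each }q,\ \text{ and }\ \zeta_j\prec1. \tag{1}$$

By (A6\*)(i), $|A(t)|\le Ce^{C|t|}$. So $Z,V,\varepsilon,\xi,F(X)$ and $A(Z)$ have bounded moments of every order, and their sample maxima are $\prec1$.

Put $\ell=\log(p\vee n)$. The rate conditions give $h\to0$, $k\ge2$ and, for large $n$,
$$s\ell=o(n^{1/4}),\qquad h^k\le n^{-1/4}\le h. \tag{2}$$

For an $\mathbb R^d$-valued function $\zeta$ of one observation, define
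$$G(\zeta)=\sup_{J\text{ an interval}}\big|\sqrt n\,(P_n-P)[\zeta1_{Z\in J}]\big|_\infty .$$

**Lemma 1.** For $q\ge2$,
$$\|G(\zeta)\|_q\le C_q\sqrt{\log(2d)}\ \big\|(P_n|\zeta|_\infty^2)^{1/2}\big\|_q.$$

*Proof.* By symmetrization [10, Lemma 2.3.1], at the cost of a factor 2 we may replace the centred sum by $n^{-1/2}\sum_i\sigma_i\zeta_i1_{Z_i\in J}$, where the $\sigma_i$ are independent random signs.

Condition on the data and order them by $Z_i$. A sum over an interval is then a difference of two partial sums. Apply Lévy's and Hoeffding's inequalities to each coordinate. The probability that any coordinate of any partial sum exceeds $x(\sum_i|\zeta_i|_\infty^2)^{1/2}$ in absolute value is at most $4de^{-x^2/2}$. Integrating this tail bound proves the lemma. ∎

We next bound the effect of estimating $\beta_0$. By (A2) and a union bound, $\|\max_i|X_i|_\infty\|_q\le C_q\sqrt\ell$. Lemma 1 then gives $G(XX^\top)=O_p(\ell^{3/2})$. From (A1), (A2) and (2),
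$$\rho:=\max_i|X_i^\top\delta|=O_p(s\ell/\sqrt n)=o_p(n^{-1/4}), \tag{3}$$
$$P_n(X^\top\delta)^2\le C|\delta|^2+n^{-1/2}|\delta|_1^2\,G(XX^\top)=o_p(n^{-3/4}).$$
The mean value theorem and (A3) give $|\hat\varepsilon_i-\varepsilon_i|+|\hat\xi_i-\xi_i|\prec|X_i^\top\delta|$. Hence
$$\max_i|\hat\xi_i-\xi_i|\prec n^{-1/4},\qquad P_n(\hat\varepsilon-\varepsilon)^2\prec n^{-3/4}. \tag{4}$$

## 4. The estimated weights

**Lemma 2.** With $\Delta=\hat A-A$,
$$P_n|\Delta|^2\prec n^{-1/2},\qquad \sup_t\big|\sqrt n\,P_n[\Delta\varepsilon1_{Z\ge t}]\big|\prec n^{-1/12}.$$

*Proof.* Let $L=(\log n)^{2/3}$. Then $e^{CL}\prec1$, and all $Z_i$ lie in $[-L,L]$ with probability tending to one.

Call an interval $I=[jh,(j+1)h)$ a *cell* if it meets $[-L,L]$. By (2), there are $\prec n^{1/4}$ cells. Let $I^*$ be the closed $h$-neighbourhood of $I$, and put
$$a_I=\inf_Iw_0,\qquad m_I=ha_I.$$
Then $\sum_Im_I\le E\varepsilon^2\le C$. By (A6\*)(i), the functions $f,w,\dots,w^{(k)}$ are all $\prec a_I$ almost everywhere on $I^*$.

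Call $I$ *sparse* if $w_0<n^{-2/3}$ throughout $I$, and *dense* otherwise.

**Sparse cells.** These have total probability $\prec n^{-2/3}$, so they contain $\prec n^{1/3}$ observations. At those observations, $|\Delta|\prec n^{1/12}$ by (A6\*)(ii). Their contributions to the two quantities in the lemma are therefore
$$\prec n^{-1+1/3+1/6}=n^{-1/2}\qquad\text{and}\qquad \prec n^{-1/2+1/3+1/12}=n^{-1/12}.$$

**Dense cells.** From now on $I$ is dense, so $(nm_I)^{-1}\prec n^{-1/12}$. The number $N_I$ of observations in $I^*$ is binomial. Thus $\|N_I\|_q\le C_q(1+EN_I)\prec nm_I$, and $N_I\prec nm_I$ by (1).

Suppose that $\zeta$ has fixed dimension and $|\zeta|\le C(|\varepsilon|+|\xi|)1_{Z\in I^*}$. Then Lemma 1, Cauchy–Schwarz and (1) give, uniformly over such $\zeta$,
$$\|G(\zeta)\|_q\le C_q\Big\|\max_i(|\varepsilon_i|+|\xi_i|)\sqrt{N_I/n}\Big\|_q\prec\sqrt{m_I}. \tag{5}$$

For a Lipschitz function $g$ on $I$, let $[g]_I=\sup_I|g|+\int_I|g'|$. This norm satisfies
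$$[g_1g_2]_I\le[g_1]_I[g_2]_I,\qquad [1/g]_I\le\frac{[g]_I}{\inf_Ig^2},\qquad [g]_I\le\frac1h\int_I\big(|g|+2h|g'|\big). \tag{6}$$

Split $\hat w-w$ into three terms.

* *Plug-in error.* Since $[K_h(\cdot-z)]_I\le C/h$, (4) gives
$$\big[P_n\{(\hat\xi-\xi)K_h(\cdot-Z)\}\big]_I\prec n^{-1/4}\frac{N_I}{nh}\prec a_In^{-1/4}.$$

* *Bias.* Taylor's formula for $w$ and $w'$, together with (A5), gives
$$[K_h*w-w]_I\prec a_Ih^k\le a_In^{-1/4}.$$

* *Noise.* Let $S(t)=(P_n-P)[\xi K_h(t-Z)]$. Apply (5) to $\xi K((t-Z)/h)$ and $\xi K'((t-Z)/h)$. For almost every $t\in I$, this gives
$$\|S(t)\|_q+h\|S'(t)\|_q\prec a_I(nm_I)^{-1/2}.$$
The last inequality in (6), Minkowski's inequality and (1) now give $[S]_I\prec a_I(nm_I)^{-1/2}$.

Altogether,
$$[\hat w-w]_I\prec a_Ie_I,\qquad\text{where}\quad e_I=n^{-1/4}+(nm_I)^{-1/2}\prec n^{-1/24}.$$
So, with probability tending to one, $\hat w_0\ge a_I/2$ on every dense cell $I$. By (6), $[1/\hat w_0]_I\prec1/a_I$ and $[A]_I\prec1$. The identity
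$$\Delta=\frac{\big(t(\hat w_1-w_1),\ \hat w_2-w_2\big)^\top-A\,(\hat w_0-w_0)}{\hat w_0}$$
then yields $[\Delta]_I\prec e_I$.

It follows that the dense cells contribute to $P_n|\Delta|^2$ at most
$$\sum_I\frac{N_I}n[\Delta]_I^2\prec\sum_Im_Ie_I^2\le\sum_I\Big(\frac{2m_I}{\sqrt n}+\frac2n\Big)\prec n^{-1/2}.$$

For the second claim, order the observations in $I$ by $Z_i$ and sum by parts. Since $E(\varepsilon\mid Z)=0$, the normalized partial sums of the errors are bounded by $G(\varepsilon1_{Z\in I})$. Hence, by (5),
$$\sup_t\big|\sqrt n\,P_n[\Delta\varepsilon1_{Z\in I,\,Z\ge t}]\big|\le[\Delta]_I\,G(\varepsilon1_{Z\in I})\prec e_I\sqrt{m_I}.$$
The first inequality holds for every sample, however $\Delta$ depends on the errors. Finally, Cauchy–Schwarz over the cells gives
$$\sum_Ie_I\sqrt{m_I}\prec\big(n^{1/4}\,n^{-1/2}\big)^{1/2}=n^{-1/8}.\qquad∎$$

## 5. Proof of the theorem

Fix $t_0$. Since $\Gamma$ is bounded, (A8) gives $|\Gamma(t)^{-1}|\le C$ on $[-\infty,t_0]$. All remainders below are uniform on this interval. Put
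$$Q=\Gamma^{-1}U,\qquad W(t)=R(t)-\int_{-\infty}^tQ^\top dM.$$
By Lemma 1, $\sup|U|$ and $\sup|Q|$ are bounded in $L^4$. We show that $\hat W=W+o_p(1)$ and that $W$ converges to $B\circ\psi$.

### Step 1. The drift

Let $b=\sqrt nD^\top\delta\in\mathbb R^2$. For a square-integrable $g(Z)$, condition (A4) and the definition of $A$ give
$$\sqrt n\,P[g\,\mu'(V)X^\top]\,\delta=P[g\,\mu'(V)(Z,V)]\,b=P[gA^\top\varepsilon^2]\,b. \tag{7}$$
Take $g=A$. The right side is $\Gamma(-\infty)b$. The left side has norm at most $C\sqrt n|\delta|$, by Cauchy–Schwarz and (A2). Thus
$$|b|=O_p(\sqrt{s\ell})=o_p(n^{1/8}). \tag{8}$$

Now let $g$ be $1$ or a coordinate of $A$. Taylor's formula gives $|\hat\varepsilon_i-\varepsilon_i+\mu'(V_i)X_i^\top\delta|\le F(X_i)\rho^2$. So, by (7), for every interval $J$,
$$\Big|\sqrt n\,P_n[g(\hat\varepsilon-\varepsilon)1_{Z\in J}]+P[gA^\top\varepsilon^21_{Z\in J}]\,b\Big|\le|\delta|_1\,G\big(g\mu'(V)X\big)+\sqrt n\,\rho^2P_n|gF|.$$
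The first term on the right is $O_p(s\ell^{3/2}/\sqrt n)=o_p(1)$ by Lemma 1. The second is $o_p(1)$ by (3).

By Lemma 2, (4) and Cauchy–Schwarz, replacing $A$ with $\hat A$ costs only
$$\sup_t\big|\sqrt n\,P_n[\Delta\hat\varepsilon1_{Z\ge t}]\big|\prec n^{-1/12}+n^{1/2}n^{-1/4}n^{-3/8}\prec n^{-1/12}.$$
Therefore
$$\hat R=R-M^\top b+o_p(1),\qquad \hat U=U-\Gamma b+o_p(1). \tag{9}$$

### Step 2. Cancellation

Lemma 2 and (4) give $P_n|\hat A\hat\varepsilon-A\varepsilon|^2\prec n^{-1/2}$. Use Cauchy–Schwarz to remove the hats in $\hat M$ and $\hat\Gamma$, and then Lemma 1 to replace $P_n$ with $P$. This gives
$$\sup|\hat M-M|+\sup|\hat\Gamma-\Gamma|\prec n^{-1/4}. \tag{10}$$
Likewise, the total variation of $\hat M$ is at most $P_n[|\hat A|\hat\varepsilon^2]=O_p(1)$.

By (10), with probability tending to one $\hat\Gamma$ is invertible on $[-\infty,t_0]$, and $\hat\Gamma^{-1}=\Gamma^{-1}+o_p(1)$. By (8) and (10), we may replace $M,\Gamma$ with $\hat M,\hat\Gamma$ in (9). Thus
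$$\hat R=R-\hat M^\top b+o_p(1),\qquad \hat\Gamma^{-1}\hat U=Q-b+o_p(1).$$
Substitute these into the definition of $\hat W$. The two terms containing $b$ cancel exactly, leaving
$$\hat W(t)=R(t)-\int_{-\infty}^tQ^\top d\hat M+o_p(1). \tag{11}$$

### Step 3. Oscillations

For $m\le n$, partition $\mathbb R$ into $m$ intervals $J$, each having probability $1/m$ under the law of $Z$. Let $\zeta=\varepsilon(1,A^\top)^\top$. Lemma 1 and Cauchy–Schwarz give
$$\sum_JE\,G(\zeta1_{Z\in J})^4\le C\sum_J\Big\{\big(P[|\zeta|^21_{Z\in J}]\big)^2+\frac1nP[|\zeta|^41_{Z\in J}]\Big\}\le C\Big(\frac1m+\frac1n\Big)P|\zeta|^4\le\frac Cm.$$
This controls the oscillations of $R$ and $U$ on the intervals $J$. The variations of $M$ and $\Gamma$ on each $J$ are at most $Cm^{-1/2}$, again by Cauchy–Schwarz. Restricting the intervals to $(-\infty,t_0]$, we obtain
$$\Big\|\max_J\big(\operatorname{osc}_JQ+\operatorname{osc}_JW\big)\Big\|_4\le Cm^{-1/4}. \tag{12}$$

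We use (12) twice. First take $m=\lceil n^{1/8}\rceil$ and approximate $Q$ by a constant on each $J$. By (10),
$$\sup_{t\le t_0}\Big|\int_{-\infty}^tQ^\top d(\hat M-M)\Big|\le O_p(m^{-1/4})+2m\sup|Q|\,\sup|\hat M-M|=o_p(1).$$
So (11) gives $\hat W=W+o_p(1)$.

Next keep $m$ fixed. Since $f\le C$ and $EZ^2\le C$, every sufficiently short interval in the metric $|\arctan t-\arctan t'|$ has probability below $1/m$, uniformly in $n$. Such an interval meets at most two of the $J$. As $m$ is arbitrary, (12) shows that $W$ is asymptotically equicontinuous on $[-\infty,t_0]$.

### Step 4. The limit

We can write $W(t)=\sqrt n\,P_n[\varepsilon\phi_t(Z)]$, where
$$\phi_t(z)=1_{z\le t}-A(z)^\top\int_{-\infty}^{t\wedge z}\Gamma^{-1}dM.$$
The summands are independent and centred, with bounded fourth moments.

To compute the covariance, note that
$$E[R(t)U(v)]=\int1_{v\le u\le t}\,dM(u),\qquad E[U(u)U(v)^\top]=\Gamma(u\vee v).$$
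In particular, $E[Q(u)Q(v)^\top]=\Gamma(u\wedge v)^{-1}$. Hence
$$E[W(t)W(t')]=\psi_n(t\wedge t')+\iint\limits_{u\le t,\ v\le t'}dM(u)^\top\Big\{\Gamma(u\wedge v)^{-1}-1_{v\le u}\Gamma(v)^{-1}-1_{u\le v}\Gamma(u)^{-1}\Big\}dM(v).$$
The expression in braces vanishes off the diagonal, and $M$ has no atoms. The covariance is therefore $\psi_n(t\wedge t')$, which tends to $\psi(t\wedge t')$.

By Lyapunov's central limit theorem, the finite-dimensional distributions of $W$ converge to those of $B\circ\psi$. Finite-dimensional convergence and asymptotic equicontinuity imply weak convergence in the uniform norm [10, Theorems 1.5.4 and 1.5.7]. Since $\hat W=W+o_p(1)$, the theorem follows. ∎

**Remark.** Condition (A6\*)(ii) was used only for the sparse cells. It can be omitted if one modifies the statistic by setting $\hat A(Z_i)$ to zero whenever it is undefined or has norm above $n^{1/12}$. With probability tending to one this changes nothing on the dense cells, where $|\hat A|\prec1$, so the same proof applies.

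## 6. The hypotheses can be satisfied

This section is not needed for the proof. It shows that the theorem applies to the unmodified statistic in a standard model with unbounded covariates.

Consider logistic regression with $\mu(v)=(1+e^{-v})^{-1}$ and $X\sim N(0,I_p)$. Suppose that $\alpha^\top\beta_0=r$ and $|\beta_0|^2=r^2+\tau^2$ for fixed $r,\tau>0$. Let $\Theta$ be a larger centred ball. Take the Epanechnikov kernel, $k=2$, $h=n^{-1/5}$, and any estimator satisfying (A1), with $s$ and $p$ as in the theorem. Conditions (A2)–(A5) and (A7) are immediate.

We have $V=rZ+\tau N$, with $N$ standard normal and independent of $Z$. So $w$, $\Gamma$ and $\psi_n$ do not depend on $n$. Since $E(\varepsilon^2\mid X)=\mu'(V)$, we have $w=f\cdot(g_1,g_1,g_2)$, where $f$ is the standard normal density and
$$g_1(t)=E\mu'(rt+\tau N),\qquad g_2(t)=E[(rt+\tau N)\mu'(rt+\tau N)].$$

**Condition (A6\*)(i).** The functions $g_1,g_2$ and their derivatives are bounded. Since $\mu'(v)\ge e^{-|v|}/4$, we have $g_1(t)\ge ce^{-r|t|}$. Also $|f^{(j)}(z)|\le Ce^{C|t|}f(t)$ for $|z-t|\le1$ and $j\le2$. These three facts give (i).

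**Condition (A6\*)(ii).** The response is binary, so $|\hat\varepsilon_j|\ge e^{-|\hat V_j|}/2$. By (3), $\max_j|\hat V_j|=O_p(\sqrt{\log n})$. Since $K\ge0$, $K(0)>0$ and $0<\mu'\le1$,
$$\max_i|\hat A(Z_i)|\le\frac{\max_j|Z_j|+\max_j|\hat V_j|}{\min_j\hat\varepsilon_j^2}\prec1.$$

**Condition (A8).** Here $A_1(t)=t$ and $A_2=g_2/g_1$. Since $e^v\mu'(v)\uparrow1$ as $v\to\infty$, dominated convergence gives
$$A_2(t)-rt\longrightarrow\tau\,\frac{E[Ne^{-\tau N}]}{E[e^{-\tau N}]}=-\tau^2\ne0\qquad(t\to\infty).$$
Thus $A_1$ and $A_2$ are linearly independent on every half-line $[t_0,\infty)$, and their Gram matrix $\Gamma(t_0)$ is positive definite. Finally, $\Gamma(t)\succeq\Gamma(t_0)$ for $t\le t_0$, which gives (A8).
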